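# Rigidity of s-embeddings of planar Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** An s-embedding represents a planar Ising model by a tiling with tangential quadrilaterals. We show that the Ising weights admit at most one such tiling of the plane with angles bounded from below, up to Lorentz similarities. No periodicity and no bound on the edge lengths is assumed. If the tiling also has polynomial growth, it is unique among all complete immersed tilings with the same weights, however degenerate their angles are. This covers all isoradial models with bounded angles and all critical doubly periodic models. Examples show that neither the angle bound nor completeness can be omitted.

## 1 Introduction

A good way to study a statistical model on a weighted planar graph is to draw the graph so that its geometry reflects the weights. For the Ising model such drawings were introduced by Chelkak [4, 5] under the name *s-embeddings*. They are tilings by tangential quadrilaterals, and they include the rhombic tilings of [7] and the circle patterns of [11]. An s-embedding lifts to a surface in the Minkowski space $\mathbb R^{2,1}$, whose geometry governs the large scale behavior of the model, see [5, 12].

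This raises the question whether the surface is determined by the model. Lorentz similarities preserve the weights, so at best it is determined up to these. We prove that this is the case for tilings of the whole plane with angles bounded from below.

Our first result compares two tilings which both have this property. The second one puts no condition on the shapes or sizes of the competing quadrilaterals, and the competitor only has to be immersed and complete. In exchange, the given tiling must have at most polynomially many edges in large discs. In particular, it applies to every s-embedding of the plane satisfying the uniformity assumption Unif of [5]. For isoradial weights we find that every complete surface is flat. This is a discrete counterpart of Calabi's theorem on entire maximal surfaces [3].

To our knowledge, uniqueness was previously established only among doubly periodic embeddings [5, 10]. If both tilings have bounded angles and all edge lengths comparable to one, it also follows from the Hölder estimates of [5, 6], because the function comparing them is then bounded. Here no such bound is available.

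The corresponding theorems for circle packings are due to Rodin and Sullivan [13] and Schramm [14]. He [8] and Bücking [2] proved rigidity of infinite circle patterns by applying a Liouville theorem on a recurrent network to the quotient of the radii or its logarithm. We use the same scheme, but our quotient is a matrix. Its rows are s-holomorphic functions without zeros. We show that such a function is either constant or decays faster than every power along a path. This is a discrete version of an idea of Huber [9] on complete conformal metrics.

Section 2 contains the definitions, and Section 3 develops the comparison function. The rigidity theorem is stated and proved in Section 4. Section 5 gives applications and counterexamples. Two elementary estimates are proved in the appendix.

## 2 s-embeddings

Let $\mathscr D$ be a locally finite cell decomposition of the oriented plane into quadrilaterals. Its vertices are colored black and white, so that every edge has one end of each color.

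A simple quadrilateral, possibly non-convex, is *tangential* if its four angle bisectors meet at an interior point and cut it into four triangles. Let $r$ be the distance from this *center* to the lines of the sides. The side between vertices with half-angles $\varphi,\varphi'$ has length $r(\cot\varphi+\cot\varphi')$. Hence the alternating sum of the side lengths is zero.

**Definition 2.1.** An *s-immersion* is a map $S:V(\mathscr D)\to\mathbb C$ which sends every face to a positively oriented tangential quadrilateral, with angle sum $2\pi$ at every vertex. It is *complete* if every edge path visiting infinitely many vertices has infinite length. It is an *s-embedding* if it extends to a homeomorphism onto $\mathbb C$ taking the faces to these quadrilaterals.

The *weight* $\theta\in(0,\pi/2)$ of a face is given by
$$\tan^2\theta=\frac{\sin\varphi_1\sin\varphi_3}{\sin\varphi_2\sin\varphi_4},\tag{1}$$
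where $\varphi_1,\varphi_3$ are the half-angles at its black vertices and $\varphi_2,\varphi_4$ those at its white vertices.

The associated Ising model has edge parameters $\tan(\theta/2)$. Our s-embeddings are the proper s-embeddings of [5] which cover the plane. They are complete, since a bounded set contains only finitely many vertices.

For an edge $e$ with black end $b$ and white end $w$, let $\xi_e$ be a square root of $S(b)-S(w)$. As the alternating sums vanish, there is a function $Q$ on the vertices, unique up to a constant, with $Q(b)-Q(w)=|\xi_e|^2$. The *lift* $(S,Q)$ takes values in $\mathbb C\times\mathbb R=\mathbb R^{2,1}$, with quadratic form $|S|^2-Q^2$.

We identify $\mathbb C$ with $\mathbb R^2$, and $(x+iy,q)$ with the symmetric matrix $\frac12\left(\begin{smallmatrix}q+x&y\\y&q-x\end{smallmatrix}\right)$. Then the edge vector $(\xi^2,|\xi|^2)$ becomes $\xi\xi^T$. A *Lorentz similarity* is a map $X\mapsto MXM^T+X_0$ with $M\in GL_2^+(\mathbb R)$. Two s-immersions are *equivalent* if their lifts differ by a Lorentz similarity.

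The next lemma is the propagation equation of [5]. We include the proof to fix the signs.

**Lemma 2.2.** *Number the edges of a face clockwise, so that the first two meet at a black vertex. Let $\varphi_k$ be the half-angle between edges $k$ and $k+1$. The square roots can be chosen with $\arg\xi_{k+1}-\arg\xi_k=\varphi_k$, where $\xi_5=-\xi_1$. Then*
$$\xi_2=\cos\theta\,\xi_1+\sin\theta\,\xi_3,\qquad \xi_4=-\sin\theta\,\xi_1+\cos\theta\,\xi_3.\tag{2}$$
*Moreover, $\tan\theta$ is the ratio of the Minkowski lengths of the white and the black diagonal of the lifted face.*

*Proof.* Successive edge vectors turn by $2\varphi_k$, and $\sum\varphi_k=\pi$. This gives the choice of roots. The lifted face closes, so
$$\xi_1\xi_1^T+\xi_3\xi_3^T=\xi_2\xi_2^T+\xi_4\xi_4^T.$$
The matrices $(\xi_1\ \xi_3)$ and $(\xi_2\ \xi_4)$ have positive determinant, so they differ by right multiplication with a rotation. Thus (2) holds with some angle $\alpha$. We have $\alpha\in(0,\pi/2)$ because $\xi_2$ lies between $\xi_1$ and $\xi_3$.

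With $W=\det(\xi_1,\xi_3)$, the determinant $\det(\xi_k,\xi_{k+1})$ equals $W\sin\alpha$ for odd $k$ and $W\cos\alpha$ for even $k$. Comparison with (1) gives $\alpha=\theta$. Finally, the diagonal $\xi_k\xi_k^T-\xi_{k+1}\xi_{k+1}^T$ has Minkowski length $2\det(\xi_k,\xi_{k+1})$. ∎

Let $B(R)$ be the closed disc of radius $R$ about $0$. An s-embedding has *bounded angles* if all half-angles are at least some $\varepsilon>0$. It has *polynomial growth* if, for some $A$, the disc $B(R)$ contains at most $R^A$ edges for all $R\ge2$.

We write $c,C$ for positive constants depending only on the given immersions, and $\ell_v$ for the largest length of an edge at $v$. For a function $\chi$ on the vertices, $|\nabla_e\chi|$ is its absolute increment along $e$.

**Lemma 2.3.** *Let $S$ be an s-embedding with bounded angles. Then all degrees are at most $\pi/\varepsilon$. Each face at $v$ has sides and diameter comparable to $\ell_v$ and area at least $c\ell_v^2$. Furthermore, there is $R_*$ such that the following hold for $R\ge R_*$ and $L\ge1$.*

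*(i) A face meeting the circle $|x|=R$ lies in $\{R/C\le|x|\le CR\}$.*

*(ii) The sum of $\ell_v^2/|S(v)|^2$ over the vertices of the faces meeting $\{R\le|x|\le e^LR\}$ is at most $CL$.*

*(iii) There is a function $\chi\ge0$ on the vertices, equal to $1$ in $B(R)$ and to $0$ outside $B(e^LR)$, with $\sum_e|\nabla_e\chi|^2\le C/L$.*

*Proof.* The bisectors refine the tiling to a triangulation with all angles at least $\varepsilon$. Triangles with a common vertex therefore have comparable sizes, which gives the first claims.

The triangles touching a triangle $\Delta$ cover its $c\operatorname{diam}\Delta$-neighborhood. Hence $\operatorname{diam}\Delta\le C\operatorname{dist}(0,\Delta)$ with finitely many exceptions, and (i) follows. The sum in (ii) is at most a constant times the integral of $|x|^{-2}$ over $\{R/C\le|x|\le Ce^LR\}$. For (iii), interpolate linearly in $\log|S|$ and use (ii). ∎

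Property (iii) implies that the graph is recurrent.

## 3 The comparison function

### 3.1 Definition and local properties

Let $S$ and $S'$ be s-immersions of $\mathscr D$ with the same weights. Primes refer to $S'$.

**Lemma 3.1.** *There are matrices $M_z\in GL_2^+(\mathbb R)$, indexed by the faces, with the following properties.*

*(i) If the edge $e$ separates the faces $z$ and $\tilde z$, then $M_z\xi_e=M_{\tilde z}\xi_e$. This vector, denoted $\xi'_e$, is a square root of the edge vector of $e$ in $S'$.*

*(ii) Let $e_1,\dots,e_d$ be the edges at a vertex in counterclockwise order. Choose their roots $\xi_i$ so that the arguments increase by the half-angles of $S$. Then the arguments of the $\xi_i'$ increase by the half-angles of $S'$.*

*Proof.* Choose the roots of a face as in Lemma 2.2, both for $S$ and for $S'$. By (2), one linear map $M_z$ sends $\xi_k$ to $\xi'_k$ for all $k$. It has positive determinant and is independent of the choices up to sign. So (i) holds up to signs.

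Around a vertex, choose $\xi_i$ and $\xi_i'$ with the increments described in (ii). Both angle sums are $2\pi$, so $\xi_{d+1}=-\xi_1$ and $\xi'_{d+1}=-\xi'_1$. For the face between $e_i$ and $e_{i+1}$, choose the sign for which $\xi_i\mapsto\xi_i'$. Then also $\xi_{i+1}\mapsto\xi'_{i+1}$, and (i) holds on all $d$ edges. Thus the signs can be matched around each vertex. Since the plane is simply connected, they can be matched globally. ∎

If $M_z$ does not depend on $z$, then $S$ and $S'$ are equivalent.

Call a unit vector $n$ *admissible* if $\langle n,\xi'_e\rangle\ne0$ for all edges $e$. This excludes only countably many $n$. For admissible $n$, define the *comparison function*
$$F(z)=M_z^Tn\in\mathbb R^2.$$
Up to normalization, it is s-holomorphic in the sense of [5]. Let $\sigma_e$ be the segment joining the values of $F$ on the two sides of $e$. It lies on the line
$$L_e=\{p:\langle p,\xi_e\rangle=\langle n,\xi'_e\rangle\},\tag{3}$$
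which misses the origin. Going counterclockwise around a vertex $v$, these segments form a closed polygon $P(v)$. We split it into triangles, much as faces are split in [6].

**Lemma 3.2.** *Suppose that the half-angles of $S$ are at least $\varepsilon$, and let $v$ have degree $d$. As a $1$-chain, $P(v)$ is the sum of the boundaries of at most $d$ closed triangles. None of them contains $0$. Each is either a point, or is oriented clockwise and has all angles at least $\varepsilon$. Their union $\Gamma(v)$ is connected and contains $\sigma_e$ for every edge $e$ at $v$.*

*Proof.* Use the notation of Lemma 3.1(ii). Put $y_i=\langle n,\xi'_i\rangle$ and $p_{ij}=L_{e_i}\cap L_{e_j}$. Then
$$P(v)=(p_{12},p_{23},\dots,p_{d-1,d},p_{1d}).$$
For $d=2$ this is a point. For $d\ge3$ take the triangles $(p_{1j},p_{j,j+1},p_{1,j+1})$ with $2\le j<d$. Consecutive ones share a vertex. Their sides on $L_{e_i}$ form a path joining the endpoints of $\sigma_{e_i}$. This proves the chain identity and the last assertion.

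Now consider any triangle $(p_{ij},p_{jk},p_{ik})$ with $i<j<k$. By Lemma 3.1(ii),
$$\xi_j=a\xi_i+b\xi_k,\qquad \xi_j'=a'\xi_i'+b'\xi_k',\qquad a,b,a',b'>0.$$
Put $\delta=y_j-ay_i-by_k$. In the positively oriented affine coordinates $(\langle p,\xi_i\rangle-y_i,\ \langle p,\xi_k\rangle-y_k)$, the vertices are $(0,\delta/b)$, $(\delta/a,0)$ and $(0,0)$. So the triangle is a point or is clockwise. Its angles are
$$\arg\xi_j-\arg\xi_i,\qquad \arg\xi_k-\arg\xi_j,\qquad \pi-(\arg\xi_k-\arg\xi_i),$$
and each of these is a nonempty sum of half-angles at $v$.

The origin has coordinates $(-y_i,-y_k)$. If it belonged to the triangle, then $y_i$ and $y_k$ would have one sign and $y_j$ the other. This contradicts $y_j=a'y_i+b'y_k$. ∎

### 3.2 An energy inequality

For the rest of this section, $S$ is an s-embedding with bounded angles. Define the *depth* of a point $p\neq0$ and of an edge $e$ by
$$t(p)=-\log|p|,\qquad t_e=\max_{\sigma_e}t.$$
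An edge is *$T$-deep* if $t_e>T$. It is *$T$-shallow* if $t<T$ somewhere on $\sigma_e$.

Let $\Psi$ be a nondecreasing $C^1$ function and put $\omega=\Psi(t)\,d\arg p$. By Lemma 3.2 and Stokes' theorem,
$$E(v):=\oint_{P(v)}\omega=\sum_\Delta\int_\Delta\Psi'(t(p))\,\frac{dA(p)}{|p|^2}\ \ge0,\tag{4}$$
where $\Delta$ runs over the triangles at $v$. The polygons at the two ends $b,w$ of an edge $e$ traverse $\sigma_e$ in opposite directions. Hence, for finitely supported $\chi$,
$$\sum_v\chi(v)^2E(v)\le\sum_{e=bw}|\chi(b)^2-\chi(w)^2|\,\Bigl|\int_{\sigma_e}\omega\Bigr|.\tag{5}$$
For the choice $\Psi(t)=(t-T)_+^2$ we write $\omega_T$ and $E_T$.

**Lemma 3.3** (Maximum principle). *Every connected component of the graph formed by the $T$-deep edges is infinite. The same holds for the $T$-shallow edges.*

*Proof.* Suppose that $\mathcal C$ is a finite component of deep edges. Apply (5) with $\omega_T$ and the indicator function of its vertices. The right side vanishes, so $E_T=0$ on $\mathcal C$.

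For $v\in\mathcal C$, the set $\Gamma(v)$ contains a point with $t>T$. If $\Gamma(v)$ were not a single point, then by connectedness this point would lie in a nondegenerate triangle, and $E_T(v)$ would be positive. So $\Gamma(v)$ is a point, and all edges at $v$ are deep. Hence $\mathcal C$ is the whole graph, a contradiction.

For shallow edges use $\Psi(t)=-(T-t)_+^2$. ∎

The following two estimates depend only on the shape of the triangles. They are proved in the appendix.

**Lemma 3.4.** *Let $v$ be a vertex and $T\in\mathbb R$.*

*(i) For every $T$-deep edge $e$ at $v$, we have $\bigl|\int_{\sigma_e}\omega_T\bigr|^2\le C(1+t_e-T)^3E_T(v)$.*

*(ii) Let $D\ge1$, and let $\lambda(v)$ be the length of $t(\Gamma(v))\cap[T+D/2,T+D]$. Then $E_T(v)\ge c\lambda(v)^2$.*

**Proposition 3.5.** *For every $T$ and every finitely supported $\chi\ge0$,*
$$\sum_v\chi(v)^2E_T(v)\le C\sum_{e\ T\text{-deep}}(1+t_e-T)^3\,|\nabla_e\chi|^2.\tag{6}$$

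*Proof.* Only deep edges contribute to (5). By Lemma 3.4(i), the contribution of $e=bw$ is at most
$$C(1+t_e-T)^{3/2}\,|\nabla_e\chi|\,\Bigl(\chi(b)\sqrt{E_T(b)}+\chi(w)\sqrt{E_T(w)}\Bigr).$$
The claim follows from the Cauchy–Schwarz inequality and the bound on the degrees. ∎

**Corollary 3.6** (Liouville property). *If $\sup_e t_e<\infty$, then $F$ is constant.*

*Proof.* Insert the functions of Lemma 2.3(iii) into (6), and let first $L$ and then $R$ tend to infinity. This gives $E_T\equiv0$ for every $T$. So every $\Gamma(v)$ is a point. ∎

## 4 Uniqueness of s-embeddings with bounded angles

We can now state the main result.

**Theorem 4.1** (Rigidity of s-embeddings). *Let $S$ be an s-embedding of $\mathscr D$ with bounded angles, and let $S'$ be an s-immersion with the same weights. Assume one of the following conditions.*

*(a) $S'$ is an s-embedding with bounded angles.*

*(b) $S$ has polynomial growth and $S'$ is complete.*

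*Then $S$ and $S'$ are equivalent.*

The proof rests on a quantitative form of Corollary 3.6. We identify $\mathscr D$ with its image under $S$. Fix an admissible $n$, an edge $e_*$, and a number $T_0>t_{e_*}$. Choose $R_0\ge\max(R_*,2)$ with $e_*\subset B(R_0)$. Choose $L_0\ge1$ so that $e^{L_0}$ exceeds the constant in Lemma 2.3(i).

**Lemma 4.2.** *Let $T\ge T_0$, $D\ge1$, $R\ge R_0$ and $L\ge L_0$. Let $e\subset B(R)$ be a $(T+D)$-deep edge. Let $\mathcal C$ be its component in the graph of $T$-deep edges contained in $B(e^{4L}R)$. Then*
$$\sum_{v\in\mathcal C\cap B(e^{2L}R)}E_T(v)\ge cD^2L.$$

*Proof.* For $R<r<e^LR$, let $G_r$ be the union of the boundaries of the faces meeting the circle $|x|=r$. It is a connected graph contained in $B(e^{2L}R)$.

By Lemma 3.3, a path of $(T+D)$-deep edges leads from $e$ to infinity. Its first edge meeting the circle belongs to both $G_r$ and $\mathcal C$. Lemma 3.3 applied to $e_*$ shows that $G_r$ also contains a $T$-shallow edge.

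Walk in $G_r$ from the deep edge towards the shallow one. Stop on arrival, or just before the first edge which is not $T$-deep. All visited vertices lie in $\mathcal C$. The union of their sets $\Gamma(v)$ is connected, and it contains a point with $t>T+D$ and a point with $t\le T$. With $\lambda$ as in Lemma 3.4(ii), this gives
$$\sum_{v\in\mathcal C\cap G_r}\lambda(v)\ge D/2.$$

Integrate against $dr/r$. The set of $r$ with $v\in G_r$ has measure at most $C\ell_v/|S(v)|$. By the Cauchy–Schwarz inequality and Lemma 2.3(ii),
$$\frac{DL}2\le C\sqrt L\,\Bigl(\sum_{v\in\mathcal C\cap B(e^{2L}R)}\lambda(v)^2\Bigr)^{1/2}.$$
Now apply Lemma 3.4(ii). ∎

**Proposition 4.3** (Growth of the depth). *There is a constant $C_1$ with the following property. Let $T\ge T_0$, $D\ge1$ and $R\ge R_0$. Then every $(T+D)$-deep edge in $B(R)$ is joined to a $(T+3D)$-deep edge by a path of $T$-deep edges, with all these edges contained in $B(e^{C_1\sqrt D}R)$.*

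*Proof.* Take $L\ge L_0$ and $\mathcal C$ as in Lemma 4.2. Suppose that $\mathcal C$ has no $(T+3D)$-deep edge. By Lemma 2.3(iii), choose $\chi$ equal to $1$ in $B(e^{2L}R)$ and to $0$ outside $B(e^{3L}R)$.

Every $T$-deep edge with an end in $\mathcal C\cap B(e^{3L}R)$ belongs to $\mathcal C$. So Lemma 4.2 and inequality (6) for the function $\chi\mathbf 1_{\mathcal C}$ give
$$cD^2L\le C(1+3D)^3/L.$$
This is false when $L$ is a sufficiently large constant multiple of $\sqrt D$. ∎

*Proof of Theorem 4.1.* It suffices to show that $F$ is constant for almost every $n$, since then $M_z$ is constant.

Suppose that $F$ is not constant. By Corollary 3.6 there is a $(T_0+1)$-deep edge $e_0$. Enlarge $R_0$ so that $e_0\subset B(R_0)$, and put
$$D_k=2^k,\qquad T_k=T_0+2^k-1,\qquad R_{k+1}=e^{C_1\sqrt{D_k}}R_k.$$
Note that $T_k+3D_k=T_{k+1}+D_{k+1}$. By induction, Proposition 4.3 gives $(T_k+D_k)$-deep edges $e_k\subset B(R_k)$, where $e_k$ is joined to $e_{k+1}$ by $T_k$-deep edges in $B(R_{k+1})$. Since $\log R_k$ is of order $2^{k/2}$,
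$$T_k\ge c(\log R_{k+1})^2\qquad\text{for large }k.\tag{7}$$
We show that this contradicts each of the two assumptions.

*Case (a).* Let $e$ separate the faces $z$ and $\tilde z$, and put $m=|\xi'_e|/|\xi_e|$. In both tilings, the roots belonging to one face have comparable lengths, and consecutive roots make angles bounded away from $0$ and $\pi$. So the singular values of $M_z$ and $M_{\tilde z}$ are comparable to $m$.

These two matrices agree on $\xi_e$, so the determinant is affine along the segment between them. On this segment the determinant is thus at least $cm^2$, and the norm is at most $Cm$. Hence $|p|\ge cm$ on $\sigma_e$, that is,
$$|\xi'_e|\le Ce^{-t_e}|\xi_e|.\tag{8}$$

The piecewise affine map $f$ between the two bisector triangulations is a quasiconformal homeomorphism of $\mathbb C$. Such a map satisfies $|x|^{1/K}\le|f(x)|\le|x|^K$ for some $K$ and all large $|x|$, see [1, Chapter 3]. For large $R$ put
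$$\rho=(e^{2L_0}R)^K,\qquad \chi=\min\{1,(2-|S'|/\rho)_+\}.$$
Then $\chi=1$ in $B(e^{2L_0}R)$ and $|\nabla_e\chi|\le|\xi'_e|^2$. All edges on which $\chi$ varies lie in $B(R^N)$, for an exponent $N$ independent of $R$. By Lemma 2.3, the sum of their squared lengths $|\xi_e|^4$ is at most $CR^{2N}$.

Take $T=N\log R$. Then (6) and (8) give
$$\sum_{v\in B(e^{2L_0}R)}E_T(v)\le Ce^{-4T}R^{2N}=CR^{-2N}.$$
By Lemma 4.2 with $D=1$, for large $R$ no edge in $B(R)$ has depth greater than $N\log R+1$. This contradicts (7).

*Case (b).* Number the edges by $j(e)=1,2,\dots$ in order of their maximal distance from $0$. Then $j(e)\le R^A$ for $e\subset B(R)$. The set of unit vectors $n$ with $|\langle n,\xi'_e\rangle|\le j(e)^{-2}|\xi'_e|$ has measure at most $Cj(e)^{-2}$. By the Borel–Cantelli lemma, for almost every $n$ there is $\kappa>0$ such that
$$|\langle n,\xi'_e\rangle|\ge\kappa\,j(e)^{-2}|\xi'_e|\qquad\text{for all }e.$$
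We may assume that our $n$ has this property.

If $e$ is $T$-deep, then the line (3) has distance less than $e^{-T}$ from $0$. This means that $|\langle n,\xi_e'\rangle|<e^{-T}|\xi_e|$. If moreover $e\subset B(R)$, then $|\xi_e|^2\le2R$, and the length of $e$ in $S'$ is
$$|\xi'_e|^2\le2\kappa^{-2}R^{4A+1}e^{-2T}.$$

Choose an end $v_k$ of each $e_k$. Join $v_k$ to $v_{k+1}$ by a simple path of $T_k$-deep edges in $B(R_{k+1})$. It has at most $R_{k+1}^A$ edges. The concatenation of these paths therefore has $S'$-length at most
$$2\kappa^{-2}\sum_kR_{k+1}^{5A+1}e^{-2T_k},$$
which is finite by (7). It visits infinitely many vertices, because $t_{e_k}\to\infty$. This contradicts the completeness of $S'$. ∎

## 5 Isoradial and doubly periodic weights

### 5.1 Uniqueness and periodicity

A rhombic tiling of the plane is an s-embedding, and its weights are the critical isoradial weights of [7]. If its angles are bounded from below, it has quadratic growth. The function $Q$ takes one value on the black vertices and one on the white vertices. So Theorem 4.1(b) gives the following result, which applies for example to Penrose tilings.

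**Corollary 5.1** (Rigidity for isoradial weights). *Every complete s-immersion with the weights of a rhombic tiling with bounded angles is equivalent to this tiling. In particular, the black and the white vertices of its lift lie in two parallel spacelike planes.*

Critical doubly periodic Ising weights admit a doubly periodic s-embedding [5, 10]. It has bounded angles and quadratic growth, so the same theorem applies.

**Corollary 5.2** (Rigidity for critical periodic weights). *Every complete s-immersion with critical doubly periodic weights is equivalent to the doubly periodic one.*

The next statement does not assume criticality.

**Corollary 5.3.** *Let $\mathbb Z^2$ act freely on the cells of $\mathscr D$, preserving the orientation, the colors and the weights. Then it acts by translations on every s-embedding with these weights and bounded angles.*

*Proof.* Let $S$ be such an embedding and $\gamma\in\mathbb Z^2$. By Theorem 4.1(a), $S\circ\gamma$ is obtained from $S$ by a Lorentz similarity with some matrix $\pm M_\gamma$. As in Case (a) above, the ratio of the singular values of $M_\gamma$ is bounded independently of $\gamma$. So the matrices $\pm M_\gamma/\sqrt{\det M_\gamma}$ form a bounded subgroup of $SL_2(\mathbb R)$, and some $H\in SL_2(\mathbb R)$ conjugates this subgroup into $SO(2)$.

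Extend $Q$ to the center of each face by the value $Q(b)-r\cot\varphi_b=Q(w)+r\cot\varphi_w$, where $b,w$ are a black and a white vertex of the face. Then extend it affinely to the four triangles. The result has $|\nabla Q|=1$, so its graph has no timelike chords. After applying $X\mapsto HXH^T$, the graph therefore still projects onto $\mathbb C$ by a bi-Lipschitz homeomorphism.

On the projected tiling each $\gamma$ acts by an orientation preserving Euclidean similarity. For $\gamma\ne0$ it fixes no cell and hence no point. So it is a translation, and $M_\gamma=\pm I$. ∎

### 5.2 Necessity of the assumptions

In both examples $\mathscr D$ is the square grid $\mathbb Z^2$, and $(j,k)$ is black if $j+k$ is even.

**Example 5.4** (No angle bound). Fix $\beta>0$ and put $a=2\sinh(\beta/2)$. Let $\rho=e^{\beta/2}$ at black vertices and $\rho=e^{-\beta/2}$ at white ones. Define
$$S(j,k)=aj+i\rho\sinh\beta k,\qquad Q(j,k)=\rho\cosh\beta k.$$
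Direct computation gives $Q(b)-Q(w)=|S(b)-S(w)|$ on every edge. Also $\operatorname{Im}S(j,k)$ increases from $-\infty$ to $\infty$ with $k$. So $S$ tiles the plane by tangential trapezoids.

The squared Minkowski lengths of the black and white diagonals are $a^2(1+e^{\beta})$ and $a^2(1+e^{-\beta})$. By Lemma 2.2, every face has $\tan\theta=e^{-\beta/2}$. Hence $S'(j,k)=S(k,-j)$ is an s-embedding with the same weights. The two are not equivalent: the vertices $(2j,0)$ lift to a line under $S$ and to a hyperbola under $S'$.

**Example 5.5** (No completeness). A kite with half-angles $\varphi_1,\varphi_3$ on its axis has $\theta=\pi/4$ exactly if
$$\cos(\varphi_1-\varphi_3)=1+2\cos(\varphi_1+\varphi_3).$$
Take such a kite $p_0p_1p_2p_3$, positively oriented and close to a square, with $\varphi_1\ne\varphi_3$. Let $g$ and $h$ be the orientation preserving similarities with
$$g:(p_0,p_3)\mapsto(p_1,p_2),\qquad h:(p_0,p_1)\mapsto(p_3,p_2).$$
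They commute, since $gh$ and $hg$ have the same linear part and agree at $p_0$. So $S'(j,k)=g^jh^k(p_0)$ is an s-immersion with the weights of the square tiling. Its edge lengths are unbounded, and therefore it is not equivalent to the square tiling.

**Remark 5.6.** In Example 5.4 the lift becomes lightlike at infinity. We do not know whether the angle bound in Theorem 4.1 can be replaced by the condition that $Q$ has Lipschitz constant less than $1$ at large scales.

## A Appendix: Proof of Lemma 3.4

Let $\Delta$ be a triangle with angles at least $\varepsilon$, let $p_0\in\Delta$, and let $0<\rho\le\operatorname{diam}\Delta$. Shrinking $\Delta$ towards $p_0$ by the factor $\rho/\operatorname{diam}\Delta$ shows that
$$\operatorname{area}\{p\in\Delta:|p-p_0|\le\rho\}\ge c\rho^2.\tag{9}$$
We also use that $|p-p_0|\le u|p_0|/4$ with $u\le1$ implies $|t(p)-t(p_0)|\le u/2$.

(i) By Lemma 3.2, $\sigma_e$ splits into boundedly many segments, each contained in one of the triangles at $v$. It suffices to treat one such segment $\sigma\subset\Delta$ of positive length. Let $p_0$ be its point nearest to $0$, and put
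$$s=t(p_0)-T,\qquad a=\min\{1,|\sigma|/|p_0|\}.$$
If $s\le0$, the integral vanishes. Otherwise $0<s\le t_e-T$. The segment subtends an angle at most $\pi a$ at the origin, so
$$\Bigl|\int_\sigma\omega_T\Bigr|\le\pi as^2.$$

Apply (9) with $\rho=\frac14a\min\{1,s\}|p_0|$, which is at most $|\sigma|$. On the corresponding disc $t-T\ge s/2$. So (4) gives
$$E_T(v)\ge c\,s\,a^2\min\{1,s\}^2.$$
The claim follows, because $s^3/\min\{1,s\}^2\le(1+s)^3$.

(ii) Let $\Delta$ be a triangle at $v$ and let $I\subset t(\Delta)$ be an interval of length $u$. We claim that
$$\int_{\Delta\cap t^{-1}(I)}\frac{dA(p)}{|p|^2}\ge c\min\{u,u^2\}.\tag{10}$$
For $u\le1$, choose $p_0\in\Delta$ whose depth is the midpoint of $I$. Then $\operatorname{diam}\Delta\ge u|p_0|/4$, and (10) follows from (9) with $\rho=u|p_0|/4$. For $u>1$, apply this to $\lfloor u\rfloor$ non-overlapping subintervals of length one.

There are boundedly many triangles at $v$. So for one of them, $t(\Delta)$ contains a subinterval of $[T+D/2,T+D]$ of length at least $c\lambda(v)$. On this interval $\Psi'(t)=2(t-T)\ge D$. By (4) and (10),
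$$E_T(v)\ge cD\min\{\lambda(v),\lambda(v)^2\}\ge c\lambda(v)^2,$$
where the last step uses $D\ge1$ and $\lambda(v)\le D$. ∎
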